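# A short, computer-free proof of the Geelen–Nelson theorem on the number of lines in a matroid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geelen and Nelson proved that projective geometries over $\mathrm{GF}(q)$ have the most lines, in every rank, among matroids with no $U_{2,q+2}$-minor if and only if $q\le5$. Their proof for $q=5$ depends on a computer search. We give a short proof of the whole theorem by hand. The main idea is that two intersecting five-point lines label every other point by a permutation of four symbols, and the parities of these permutations severely restrict the configuration.

## 1. Introduction

For integers $q\ge2$ and $r\ge1$, put
$$
{r\brack 1}_q=\frac{q^r-1}{q-1},\qquad 
{r\brack 2}_q=\frac{(q^r-1)(q^{r-1}-1)}{(q-1)(q^2-1)}.
$$
When $q$ is a prime power, these are the numbers of points and lines of $\mathrm{PG}(r-1,q)$. A special case of a conjecture of Bonin [5, p. 582] says that no rank-$r$ matroid without a $U_{2,q+2}$-minor has more lines than this geometry. The following theorem settles that case.

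**Theorem 1** (Geelen and Nelson [2]).

(a) *If $q\in\{2,3,4,5\}$, then every rank-$r$ matroid with no $U_{2,q+2}$-minor has at most ${r\brack 2}_q$ lines.*

(b) *For every integer $q\ge7$, some rank-$3$ matroid with no $U_{2,q+2}$-minor has more than ${3\brack 2}_q=q^2+q+1$ lines.*

**Previous work.** Kung [3] proved the corresponding bound ${r\brack1}_q$ for points. Blokhuis found rank-$3$ counterexamples to the bound for lines when $q\ge13$ (see [4]), and Nelson [4] proved the bound when $r$ is large relative to $q$. Brown and Nelson [1] later disproved the analogous bound for hyperplanes in higher rank.

To my knowledge, the only previous proof of Theorem 1(a) is that of [2]. It treats rank $3$ in eight lemmas. For $q=5$ it also needs a lemma on $1$-factorisations of $K_6$, and a backtracking computer search over 68 cases of set partitions, with a reported running time of under two hours.

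**What is new.** The contribution is a simpler proof of the same theorem.

- The computer search is replaced by a parity argument in $S_4$ (Lemma 3).
- The lemma on $1$-factorisations is not needed. The configuration it was used for is excluded by adding one point and applying Lemma 3 again.
- One weighted count handles $q=2,3,4$ together, and also the case $q=5$ when Lemma 3 does not apply.

The easy case of a $(q+1)$-point line, the reduction to rank $3$, and the examples for (b) are taken from [2] and are proved again here. The only substantial outside result used is Bertrand's postulate, which replaces the parameter checking in the original proof of (b).

## 2. Reduction to linear spaces

A *linear space* is a finite set of points with a family of at least two subsets, called lines, such that every line has at least two points and any two points $p,p'$ lie on a unique line $pp'$. These are the simple rank-$3$ matroids. A *$k$-line* is a line with $k$ points. The *degree* of a point is the number of lines through it. We repeatedly use the following fact.

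$$\text{If } p\notin L,\text{ then exactly } |L| \text{ lines through } p \text{ meet the line } L. \tag{1}$$

In particular, no line has more points than the maximum degree. The lines through $p$ are the points of the contraction by $p$. Hence a linear space has no $U_{2,q+2}$-minor if and only if all its degrees are at most $q+1$.

Write $b(e)$ for the number of lines that do not contain the point $e$.

**Proposition 2.** *Let $q\in\{2,3,4,5\}$. In a linear space with all degrees at most $q+1$, every point $e$ satisfies $b(e)\le q^2$.*

*Proof of Theorem 1(a) from Proposition 2.* Let $W_1$ and $W_2$ count points and lines. We show by induction on $r$ that $W_i(M)\le{r\brack i}_q$ for $i=1,2$. This is trivial for $r=1$.

Let $r\ge2$, assume that $M$ is simple, and fix a point $e$. There are $W_1(M/e)$ lines through $e$, each with at most $q$ other points. Every other line lies in one of the $W_2(M/e)$ planes through $e$. By Proposition 2, each such plane contains at most $q^2$ lines missing $e$. Therefore
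$$
\begin{aligned}
W_1(M)&\le 1+qW_1(M/e)\le 1+q{r-1\brack1}_q={r\brack1}_q,\\
W_2(M)&\le W_1(M/e)+q^2W_2(M/e)\le{r-1\brack1}_q+q^2{r-1\brack2}_q={r\brack2}_q. \qquad\blacksquare
\end{aligned}
$$

## 3. Two intersecting 5-lines

Let $V\le S_4$ consist of the identity and the three double transpositions. It has three even cosets and three odd cosets, each of size four. We need two facts about distinct permutations $\sigma,\tau\in S_4$.

- **(P1)** If they have opposite parity, they agree in $0$ or $2$ places.
- **(P2)** If they have the same parity, they agree nowhere when they lie in the same coset of $V$, and in exactly one place otherwise.

Indeed, $\sigma^{-1}\tau$ is a $4$-cycle or a transposition in (P1), and a double transposition or a $3$-cycle in (P2).

**Lemma 3.** *Consider a linear space with all degrees at most $6$ and no $6$-line. If two $5$-lines $L,L'$ meet, then $b(e)\le25$ for every $e\in L\cup L'$. In particular, the space has at most $31$ lines.*

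*Proof.* Write $L=\{o,a_1,\dots,a_4\}$ and $L'=\{o,a'_1,\dots,a'_4\}$. Every other line is of one of the following kinds.

- A *spoke* passes through $o$. There are at most four spokes.
- The *cell* $ij$ is the line $a_ia'_j$. We picture the sixteen cells as a $4\times4$ array.
- A *row line* passes through some $a_i$ and misses $L'$. A *column line* passes through some $a'_j$ and misses $L$. By (1), there is at most one for each row or column.
- An *outer line* misses $L\cup L'$. By (1), the outer lines are pairwise disjoint.

Let $R$, $C$ and $\nu$ be the numbers of row, column and outer lines.

**Claim.** *If $\nu\ge2$, then $\nu=2$ and $R+C\le6$.*

The lemma follows from the claim. If $\nu\le1$, then $b(o)\le16+8+1=25$. Also $a_i$ is missed by $L'$, by twelve cells, by at most four spokes and by at most seven row or column lines, so $b(a_i)\le17+7+1=25$. If $\nu=2$, the same counts give $b(o)\le 16+6+2$ and $b(a_i)\le17+6+2$. The points $a'_j$ are symmetric.

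**Labelling points by permutations.** Let $p\notin L\cup L'$. Then $p$ lies on exactly one spoke. At most one line through $p$ misses $L'$, so at least three of the four lines $pa_i$ are cells. The cells through $p$ are in distinct rows and distinct columns. There are two possibilities.

- The point $p$ is on four cells. We call it *full*. It is on no row or column line.
- The point $p$ is on three cells, which omit one row $i$ and one column $j$. We call it *partial*, with *gap* $ij$. It is on the row line $pa_i$ and the column line $pa'_j$, and hence on no outer line.

In both cases the cells of $p$, together with its gap if it has one, form the graph of a permutation $\sigma_p\in S_4$. Distinct points have distinct permutations, since otherwise they would share at least two cells. By the *parity* and the *coset* of $p$ we mean those of $\sigma_p$.

Every row or column line contains a point outside $L\cup L'$. So $R$ and $C$ are the numbers of rows and columns that contain a gap.

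**Proof of the claim.** Take two outer lines $N,N'$, two points $x,y\in N$, and two points $x',y'\in N'$. These four points are full. Each is joined to every point outside $L\cup L'$ and outside its own outer line by a spoke or a cell. If two full points share a cell, their permutations agree in exactly one place, so they have the same parity and different cosets.

*Case 1: one of the pairs $x,y$ and $x',y'$ has equal parity.* Say $x,y$ do. They share no cell, so they lie in one coset by (P2). Any point on another outer line shares a spoke with at most one of $x,y$, and thus shares a cell with at least one. It therefore lies in a different coset of the same parity, and so shares a cell with both.

It follows that $x',y'$ lie together in a second coset of this parity, and that each of the four spokes contains exactly one of $x,y,x',y'$. A point on a third outer line would, by the same argument, share a cell with all four of these points. But it shares a spoke with one of them. Hence $\nu=2$.

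A partial point $z$ shares a spoke with one of $x,y,x',y'$ and a cell with each of the other three. By symmetry, suppose that these three are $x,y,x'$. If $z$ had the opposite parity, then by (P1) $\sigma_z$ would agree with each of $\sigma_x,\sigma_y$ in a second place, which could only be the gap of $z$. This is impossible because $\sigma_x$ and $\sigma_y$ agree nowhere. So $z$ has the same parity, and by (P2) it lies in the third coset of that parity.

Thus there are at most four partial points, and no two share a cell. If $R+C\ge7$, then there are exactly four, and at most one of their six pairs is joined by a row or column line. The other pairs are joined by spokes, so all four points lie on one spoke. This spoke also contains $o$ and one of $x,y,x',y'$, so it has six points, a contradiction.

*Case 2: both pairs have opposite parity.* Name the points so that $x,x'$ are even and $y,y'$ are odd. Full points of opposite parity share no cell. So $x,y'$ lie on one spoke and $x',y$ lie on another. Consequently $x,x'$ share a cell, and so do $y,y'$. The spoke of a point on a third outer line would have to contain both $x,x'$ or both $y,y'$, according to its parity. Hence $\nu=2$.

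We now renumber the rows and columns. Let $11$ be the cell containing $x$ and $x'$. In the remaining $3\times3$ array, each row and each column has exactly one cell containing neither $x$ nor $x'$. Let these cells be $22,33,44$. Then $\{\sigma_x,\sigma_{x'}\}=\{(2\,3\,4),(2\,4\,3)\}$.

The points $y,y'$ share no cell with $x$ or $x'$, so each lies on exactly two of $22,33,44$. We may thus take $\sigma_y=(1\,3)$ and $\sigma_{y'}=(1\,4)$. Exchanging $L$ and $L'$ inverts all the permutations, so we may also take $\sigma_x=(2\,3\,4)$. The four points then lie on the cells as follows.
$$
\begin{array}{c|cccc}
 &1&2&3&4\\ \hline
1& x,x' & - & y & y'\\
2& - & y,y' & x & x'\\
3& y & x' & y' & x\\
4& y' & x & x' & y
\end{array}
$$

The three cells of a partial point are in distinct rows and columns. Together they contain, once each, exactly those of $x,y,x',y'$ that are not on its spoke. If its spoke is $xy'$ or $x'y$, it must therefore use one of the blank cells $12,21$. Otherwise it must use $11$ or $22$. Reading from the array gives the following complete list, with gaps in parentheses.

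| Spoke | Possible cells (gap) |
|---|---|
| $xy'$ | 12, 24, 31 (43);  12, 31, 43 (24);  21, 13, 32 (44);  21, 32, 44 (13) |
| $x'y$ | 12, 23, 41 (34);  12, 41, 34 (23);  21, 14, 42 (33);  21, 42, 33 (14) |
| any other | 11, 33, 44 (22);  22, 34, 43 (11) |

If there is no partial point of the last kind, then all gaps are in columns $3$ and $4$, so $C\le2$. Suppose that there is such a point $z$. By the list, a point with its gap in row $3$ or $4$ would share no spoke, cell, row line or column line with $z$. So there is no such point, and $R\le2$. In both cases $R+C\le6$. $\blacksquare$

## 4. Proof of Proposition 2

Suppose first that there is a $(q+1)$-line $L$. By (1), every line meets $L$. Counting lines at the points of $L$ gives $b(e)\le q\cdot q$ if $e\in L$, and $b(e)\le1+(q+1)(q-1)=q^2$ otherwise. So we may assume that every line has at most $q$ points.

Let $m$ be the number of points other than $e$. For $p\ne e$, let $k_1,\dots,k_d$ be the sizes of the lines through $p$ that miss $e$, and put $w(p)=\sum_i1/k_i$. Then
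$$
b(e)=\sum_{p\ne e}w(p),\qquad d\le q,\qquad \sum_{i=1}^d(k_i-1)=m+1-|ep|. \tag{2}
$$
For $2\le k\le K$, the inequality $(k-2)(K-k)\ge0$ can be written as
$$
\frac{2K}{k}\le (K+1)-(k-1). \tag{3}
$$

**The case $q\le4$.** By (2) and (3) with $K=q$, we have $2q\,w(p)\le q^2+2q-1-m$. Hence
$$
b(e)\le\frac{m(q^2+2q-1-m)}{2q}\le\frac{(q^2+2q-1)^2}{8q}.
$$
For $q=2,3,4$ the right side is $\frac{49}{16},\frac{196}{24},\frac{529}{32}$, and in each case it is less than $q^2+1$.

**The case $q=5$, when no two $5$-lines meet.** Use (3) with $K=4$. For $k=5$ it holds after adding $0.6$ to the right side. Each point is on at most one $5$-line. So (2) gives $8w(p)\le28.6-m$ when $|ep|\le4$, and $8w(p)\le29-m$ for the at most four points with $|ep|=5$. Hence
$$
8b(e)\le m(28.6-m)+1.6\le14.3^2+1.6<208,
$$
and $b(e)\le25$.

**The case $q=5$, when two $5$-lines $L,L'$ meet.** Suppose that $b(e)\ge26$. By Lemma 3, we have $e\notin L$ and there are at most $31$ lines, so $e$ has degree at most $5$. By (1), $e$ is on exactly five lines and they all meet $L$. None of them is a $5$-line, by Lemma 3 applied to that line and $L$. So $m\le15$.

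At most $1+5\cdot4=21$ of the lines missing $e$ meet $L$, counting $L$ itself. So at least five lines miss $L\cup\{e\}$. They are pairwise disjoint by (1), which gives $m\ge5+10$. Thus $m=15$, every line through $e$ has four points, and $\sum_i(k_i-1)=12$ for every $p\neq e$.

If $d\le4$, then at most one $k_i$ equals $2$, so $w(p)\le\frac12+3\cdot\frac13=\frac32$. If $d=5$, then
$$
w(p)\le\frac12+\frac12+\frac13+\frac15+\frac15=\frac{26}{15},
$$
with equality only for the sizes $2,2,3,5,5$. Indeed, by strict convexity of $1/k$, a maximising list has at most one entry outside $\{2,5\}$, and this is the only such list with sum $17$.

The fifteen weights sum to at least $26$, so equality holds at every point. In particular, the $3$-lines partition the fifteen points other than $e$. Add a new point $f$ to these five lines, and add the line $\{e,f\}$. The result is a linear space with all degrees at most $6$ and no $6$-line, in which $L$ and $L'$ are still intersecting $5$-lines. It has $26+5+1=32$ lines, contrary to Lemma 3. $\blacksquare$

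## 5. Proof of Theorem 1(b)

We use the construction of [2], which elaborates that of Blokhuis. Bertrand's postulate, proved by Chebyshev, states that for every integer $n\ge4$ there is a prime $s$ with $n<s<2n-2$. Taking $n=\lceil q/2\rceil$ gives a prime $s$ with $q/2+1\le s\le q-2$. Put $t=q+2-s$, so that $4\le t\le s$.

In $\mathrm{PG}(2,s)$, let $T$ be the union of three non-concurrent lines, and take a point $e\notin T$. Every line meets $T$ in at least two points, and every line through $e$ meets $T$ in at most three. So we can choose a set $X\supseteq T$, with $e\notin X$, that has exactly $t$ points on each line through $e$.

Define a linear space on $X$ with two kinds of lines:

- the intersections with $X$ of the $s^2$ lines missing $e$, each of which has at least two points because $T\subseteq X$;
- the pairs of points of $X$ that are collinear with $e$.

Every point has degree $s+t-1=q+1$, so there is no $U_{2,q+2}$-minor. The number of lines is
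$$
s^2+(s+1)\binom t2=q^2+q+1+(s-1)\binom{q-s}{2}.
$$
This exceeds $q^2+q+1$ because $q-s\ge2$. $\blacksquare$

## References

[1] A. Brown and P. Nelson, *Matroids with no $U_{2,n}$-minor and many hyperplanes*, arXiv:1708.06790.

[2] J. Geelen and P. Nelson, *The number of lines in a matroid with no $U_{2,n}$-minor*, European J. Combin. 50 (2015), 115–122. Descriptions of the proof refer to the version arXiv:1306.2387.

[3] J. P. S. Kung, *Extremal matroid theory*, in: Graph Structure Theory (Seattle, WA, 1991), Contemp. Math. 147, Amer. Math. Soc., 1993, 21–61.

[4] P. Nelson, *The number of rank-$k$ flats in a matroid with no $U_{2,n}$-minor*, J. Combin. Theory Ser. B 107 (2014), 140–147.

[5] J. G. Oxley, *Matroid Theory*, second edition, Oxford University Press, 2011.
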